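# Exponential tails and the sharp modulus of statistical stability for Collet–Eckmann Lorenz and unimodal maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alves and Soufi proved that Rovella maps have exponential tails of expansion and recurrence times, and deduced that their invariant densities vary continuously in $L^1$. We prove the tail estimate with the Collet–Eckmann condition as the only hypothesis on the critical orbits. We then show that the densities have modulus of continuity $t^{1/s}\log(1/t)$ in $L^1$, where $s$ is the critical order. A matching lower bound holds at almost every transversal parameter. For the logistic family, the upper bound improves that of Baladi, Benedicks and Schnellmann.

## 1. Introduction

### 1.1. Previous results

Let $E$ be Rovella's set of parameters for a family of contracting Lorenz maps $f_a$ [Ro]. Alves and Soufi [AS, Theorem A] proved that the expansion and recurrence times have exponential tails, uniformly on $E$. Besides the Collet–Eckmann condition, their proof uses a slow recurrence condition (BA) on the critical orbits, a free period assumption (FA), and closeness to a postcritically finite map. They deduce that the invariant density and the entropy are continuous on $E$, with no rate.

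Later work treats statistical stability of the flows [Ar], instability outside $E$ [AK], and random perturbations of Rovella maps [LR]. Without recurrence conditions, Cui and Ding [CD] construct absolutely continuous invariant probabilities (acips), and Ji [J] proves strong stochastic stability. These results give no rate for deterministic perturbations.

The best rate I know on sets of positive measure concerns smooth unimodal maps. For almost every Collet–Eckmann parameter $a$ of the logistic family and every $\Gamma>4$, Baladi, Benedicks and Schnellmann [BBS] construct a set of polynomially recurrent parameters $b$, with $a$ as a density point, on which
$$\Big|\int A\,d\mu_a-\int A\,d\mu_b\Big|\le C\|A\|_{C^{1/2}}\,|a-b|^{1/2}\,\big|\log|a-b|\big|^{\Gamma}.\tag{1}$$
They obtain a lower bound $c|a-b|^{1/2}$, for a smooth observable, along a sequence converging to a Misiurewicz–Thurston parameter. They ask how large the parameter sets can be and whether the logarithm can be removed.

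### 1.2. New results

Fix $s>1$, $K\ge2$ and $\lambda>1$, and let $I=[-1,1]$. Let $\mathcal C$ be the class of $C^3$ maps $f:I\setminus\{0\}\to I$ such that:

* **(H1)** $K^{-1}|x|^{s-1}\le |f'(x)|\le K|x|^{s-1}$;
* **(H2)** the Schwarzian derivative $Sf$ is negative;
* **(H3)** for $v\in\{f(0+),f(0-),-1,1\}$, the orbit of $v$ avoids $0$ and $|Df^n(v)|\ge K^{-1}\lambda^n$ for all $n\ge0$.

For Rovella maps the critical values are $\pm1$, so (H3) is just the Collet–Eckmann condition. We assume no recurrence condition, transitivity or mixing.

Put $d(f,g)=\sup|f-g|+\sup|f'-g'|$, and let $\mathcal K\subset\mathcal C$ be compact for $d$. Lebesgue measure is written $|\cdot|$. Set
$$S_n^\delta(x)=\sum_{0\le j<n,\ |f^jx|\le\delta}\log\frac1{|f^jx|}.$$

**Theorem A (tails).** *There are $\kappa<1$ and $c>0$ such that the following hold, uniformly for $f\in\mathcal K$ and $n\ge1$.*

1. *If $0<q<1/(s-1)$, then $\int_I|Df^n|^{-q}\,dx\le C_q\kappa^{qn}$.*
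2. *For every $\varepsilon>0$ there are $\delta,\tau,C>0$ such that*
$$\big|\{x:\ |Df^N(x)|\le e^{cN}\text{ or }S_N^\delta(x)\ge\varepsilon N\text{ for some }N\ge n\}\big|\le Ce^{-\tau n}.$$

Part 2 is the main theorem of [AS] without (BA), (FA) or the perturbative hypothesis. The range of $q$ in part 1 is optimal, since $|f'|^{-1/(s-1)}$ is not integrable. The point of Theorem A is the discontinuous case: for smooth unimodal maps, exponential estimates under the Collet–Eckmann condition go back to [KN].

Extend functions on $I$ by zero, and put
$$[\psi]_\gamma=\sup_{t>0}t^{-\gamma}\|\psi(\cdot+t)-\psi\|_{L^1(\mathbb R)},\qquad \omega(t)=t^{1/s}\log(2+1/t).$$

**Theorem B (upper bound).** *Every $f\in\mathcal K$ has a unique acip $\mu_f=h_f\,dx$. There is $C$ such that for all $f,g\in\mathcal K$,*
$$[h_f]_{1/s}\le C,\qquad \|h_f-h_g\|_1\le C\,\omega(d(f,g)).$$
*The entropy of $\mu_f$ has modulus of continuity $Ct^{1/s}\log^2(2+1/t)$ on $\mathcal K$.*

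Call $(f_a)_{a\in\Lambda}$, with $\Lambda$ a compact interval, a *smooth family* if every $f_a$ satisfies (H1) and (H2), and $(a,x)\mapsto f_a(x)$ is $C^2$ for $x\ne0$, with
$$|\partial_af|,\ |\partial_a^2f|,\ |\partial_a\partial_xf|,\ |x\,\partial_x^2f|\le K.$$
Let $\Omega=\{a:f_a\in\mathcal C\}$, and write $h_a$ and $\mu_a$ for the density and measure of $f_a$. For $a\in\Omega$ put $c_k^\pm(a)=f_a^{k-1}(f_a(0\pm))$ and
$$\mathcal J^\pm(a)=\sum_{j\ge0}\frac{(\partial_af_a)(c_j^\pm)}{Df_a^j(c_1^\pm)},$$
where the term $j=0$ is the one-sided limit at $0\pm$. Call $a\in\Omega$ *transversal* in either of these cases:

* **(U)** $f_b(0+)=f_b(0-)$ for all $b$, and $\mathcal J^+(a)\ne0$;
* **(L)** all branches are increasing, and $\mathcal J^+(a)\mathcal J^-(a)<0$.

**Theorem C (sharpness).** *In a smooth family, for almost every transversal $a\in\Omega$ there is $c_a>0$ such that, for **all** $b\in\Omega$ sufficiently close to $a$,*
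$$c_a\,\omega(|a-b|)\le\|h_a-h_b\|_1\le C\,\omega(|a-b|).$$

Section 6 checks the hypotheses for Rovella and logistic families. Compared with (1), Theorem B replaces $\|A\|_{C^{1/2}}$ by $\|A\|_\infty$ and $\Gamma>4$ by $1$, and it holds for all pairs of uniformly Collet–Eckmann parameters. By Theorem C, the remaining logarithm is necessary in total variation. We do not decide whether it is necessary for a fixed smooth observable.

### 1.3. Method and credit

The main new tool is a recursion for the mass near the critical point (Lemma 2). It replaces the partition and tower constructions of [AS] and [BBS].

The concavity property of inverse branches is from Misiurewicz [Mi]. For unimodal maps, the pointwise density bound (11) is due to Nowicki [No], and Besov regularity with a small exponent appears in [CCS]. The proof of Theorem A uses a simple form of Benedicks–Carleson binding [BC]. The final telescoping step in Theorem B follows Keller [Ke]. The lower bound exploits the displacement of the spikes of the density, as does that of [BBS].

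## 2. Push-forwards of Lebesgue measure

Constants $C,C_i$ depend only on $s,K,\lambda,\mathcal K$ unless stated otherwise. Put
$$\alpha=1/s,\quad\beta=1-\alpha,\quad\theta=\lambda^{-\alpha/2},\quad Q=\max\{4K,K^{2/(s-1)}\}.$$
Let $L=L_f$ be the transfer operator of $f$ with respect to Lebesgue measure. For $\sigma=\pm$ and $k\ge1$, let $c_k^\sigma=f^{k-1}(f(0\sigma))$ and $D_k^\sigma=|Df^{k-1}(c_1^\sigma)|$. We often omit $\sigma$.

We have $K^{-1}\lambda^{k-1}\le D_k\le K^{k-1}$, so $\lambda\le K$. Also $D_{k+1}\le KD_k|c_k|^{s-1}$. Hence
$$|c_k|\ge\prod_{j=1}^k|c_j|\ge Q^{-k},\qquad D_k^{-\alpha}\le D_k^{-\alpha}|c_k|^{-\beta}\le C\theta^{2k}.\tag{2}$$

An *$n$-cylinder* is a component of $(-1,1)$ minus the points that hit $0$ at some time $0\le j<n$. We ignore finite sets, so a union of $n$-cylinders is also a union of $n'$-cylinders for $n'\ge n$.

On an $n$-cylinder $Z$, the map $f^n$ is a diffeomorphism onto an interval $W_Z$. Let $\phi_Z$ be its inverse, and put
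$$\psi_Z=L^n1_Z=|\phi_Z'|\,1_{W_Z},\qquad \rho_n(x)=\operatorname{dist}(f^nx,\partial W_Z)\quad(x\in Z).$$
The function $w=\psi_Z^{-1/2}$ is positive and concave on $W_Z$, because $w''=-\frac12(S\phi_Z)w\le0$. This has three consequences.

* **(K1)** $\psi_Z$ is convex on $W_Z$.
* **(K2)** Let $x$ lie in the half of $W_Z$ adjacent to the endpoint $u$. Then $\psi_Z(x)\le4\psi_Z(y)$ for all $y$ between $u$ and $x$.
* **(K3)** If $(y-\delta,y+\delta)\subset W_Z$, then $\psi_Z$ varies by a factor at most $9$ on $[y-\delta/2,y+\delta/2]$.

Both (K2) and (K3) follow from the inequality $w(x)\ge\frac{|v-x|}{|v-y|}w(y)$, valid when $x$ lies between $y$ and an endpoint $v$.

A *half-branch* is a pair $e=(Z,z)$, where $z$ is an endpoint of $Z$. Let $u_e$ be the corresponding endpoint of $W_Z$, and let $\psi_e$ be $\psi_Z$ restricted to the half of $W_Z$ adjacent to $u_e$.

If $z=\pm1$, we say $e$ has *boundary type*. Otherwise $f^{n-k}z=0$ for a unique $k\in[1,n]$, and $f^{n-k}Z$ lies on one side $\sigma$ of $0$. We then say $e$ has *type* $(k,\sigma)$, and $u_e=c_k^\sigma$.

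For measurable $G\subset I$, define
$$M_n(G)=\sup_{r>0}\frac{|G\cap f^{-n}(-r,r)|}{r}.$$

**Lemma 1.** *Let $G$ be a union of $n$-cylinders and let $\delta>0$. Summing over half-branches with $Z\subset G$, we have*
$$\sum_{e:\,|x-u_e|\ge\delta}\psi_e(x)\le\frac{4|G|}\delta,\qquad \sum_{e\text{ of boundary type}}\psi_e(x)\le8K\lambda^{-n},$$
$$\sum_{e\text{ of type }(k,\sigma)}\psi_e(x)\le C\,M_{n-k}(G)\,(D_k^\sigma)^{-\alpha}\,|x-c_k^\sigma|^{-\beta}.$$

*Proof.* When $\psi_e(x)>0$, let $T_e$ be the image under $\phi_Z$ of the interval between $u_e$ and $x$. The $T_e$ are disjoint subsets of $G$, and (K2) gives
$$\psi_e(x)\le 4|T_e|/|x-u_e|.\tag{3}$$
This proves the first bound. For the second, let $y\to u_e$ in (K2) and use (H3).

Suppose $e$ has type $(k,\sigma)$. Property (K2) also holds for the inverse of $f^{k-1}:f^{n-k+1}Z\to W_Z$, whose derivative at $u_e$ has modulus $1/D_k$. Thus $|f^{n-k+1}T_e|\le4|x-c_k|/D_k$. The interval $f^{n-k}T_e$ has $0$ as an endpoint, so (H1) gives
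$$f^{n-k}T_e\subset(-r,r),\qquad r=(4sK|x-c_k|/D_k)^\alpha.$$
The $T_e$ of this type therefore have total length at most $rM_{n-k}(G)$. Now apply (3). ∎

For a constant $B\ge2$ to be chosen, define
$$U_0(G)=B,\qquad U_n(G)=\max\{\theta U_{n-1}(G),\,M_n(G)\}.$$
Then $U_n$ is monotone in $G$. Moreover $U_n(G)$ is at least each of $|G|$, $B\theta^n$, and $\theta^kM_{n-k}(G)$ for $0\le k\le n$.

**Lemma 2.** *One can choose $B=B(s,K,\lambda)$ so that, if $G$ is a union of $n_0$-cylinders and $n\ge n_0$, then*
$$U_n(G)\le\max\{\theta^{n-n_0}U_{n_0}(G),\ B|G|\}\le B\,U_{n_0}(G).\tag{4}$$
*In particular $U_n(I)\le2B$ for all $n$.*

*Proof.* For $c\ne0$ we have $\int_{-r}^r|x-c|^{-\beta}dx\le4sr|c|^{-\beta}$; consider separately $r\le|c|/2$ and $r>|c|/2$.

Let $n>n_0$ and $r\le\delta$. If $|x|<r$, each half-branch satisfies $|x-u_e|\ge\delta$ or $|u_e|<2\delta$. Integrating Lemma 1 over $(-r,r)$ and using (2) gives
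$$\frac{|G\cap f^{-n}(-r,r)|}r\le\frac{8|G|}\delta+16K\lambda^{-n}+C_1\sum_{\substack{k\le n,\ \sigma\\|c_k^\sigma|<2\delta}}\theta^{2k}M_{n-k}(G).$$
This inequality is trivial for $r>\delta$.

Since $|c_k|\ge Q^{-k}$, we can fix $\delta=\delta(s,K,\lambda)$ so that $C_1\sum_{|c_k^\sigma|<2\delta}\theta^k\le\frac12$. Take $B=\max\{64K,32/\delta\}$. Both $\theta^kM_{n-k}(G)$, for $k\ge1$, and $B\lambda^{-n}$ are at most $\theta U_{n-1}(G)$. Therefore
$$M_n(G)\le\tfrac14B|G|+\tfrac34\theta U_{n-1}(G).$$
Hence $U_n(G)\le\max\{\theta U_{n-1}(G),B|G|\}$, and (4) follows by induction. ∎

**Lemma 3.** *Let $\xi\ge0$ be integrable, convex on an open interval $W$, and zero elsewhere. Let $\Phi:W\to\Phi(W)$ be a diffeomorphism with $0<\Phi'\le K^2$ and $|\Phi(y)-y|\le t$. Then*
$$\|\xi\circ\Phi^{-1}-\xi\|_1\le2K^2\int_{\operatorname{dist}(y,\partial W)<t}\xi(y)\,dy.$$

*Proof.* Each set $\{\xi>v\}$ with $v>0$ is a disjoint union of at most two intervals $T$, each sharing an endpoint with $W$. For each of them,
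$$|T\triangle\Phi T|\le\min\{2t,(1+K^2)|T|\}\le2K^2\,|T\cap\{\operatorname{dist}(\cdot,\partial W)<t\}|.$$
Integrate over $v$. ∎

Put $H(x)=\sum_{k,\sigma}\theta^k|x-c_k^\sigma|^{-\beta}$. Then $H\ge\theta$ on $I$, and $\int_JH\le C|J|^\alpha$ for every interval $J$. Also $\|H\|_{L^p(I)}\le C_p$ for $1\le p<1/\beta$.

**Lemma 4.** *Let $G$ be a union of $n$-cylinders, $J\subset G$ an interval, and $t>0$. Then*
$$L^n1_G\le C\,U_n(G)\,H,\tag{5}$$
$$|G\cap\{\rho_n<t\}|\le C\,U_n(G)\,t^\alpha,\tag{6}$$
$$[L^n1_J]_\alpha\le C\,U_n(G).\tag{7}$$

*Proof.* By Lemma 1 and (2), the half-branches of type $(k,\sigma)$ contribute at most $CU_n(G)\theta^k|x-c_k^\sigma|^{-\beta}$ to $L^n1_G$. Those of boundary type contribute at most $CU_n(G)$. Summing gives (5). Integrating each contribution over $|x-u_e|<t$ gives (6).

For (7), write $L^n1_J=\sum_ZL^n1_{Z\cap J}$. By (K1), Lemma 3 applies to each term, with $\Phi$ a translation. The cylinders contained in $J$ contribute at most $CU_n(G)t^\alpha$ in total, by (6). At most two other cylinders meet $J$, and each contributes at most $CU_n(G)t^\alpha$, by (5). ∎

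## 3. Proof of Theorem A

Let $\ell_n=\ell_n(f)$ be the maximal length of an $n$-cylinder.

**Lemma 5.** *There is $\kappa\in[\theta,1)$ such that $|Z|\le U_n(Z)\le C\kappa^n$ for every $f\in\mathcal K$ and every $n$-cylinder $Z$.*

*Proof.* We first show that $\ell_n(f)\to0$. By (5), if $f^n$ is a diffeomorphism on an interval $J$, then
$$|J|\le\int_{f^nJ}L^n1\le C|f^nJ|^\alpha.\tag{8}$$
If $\ell_n\not\to0$, some open interval $J$ lies in an $n$-cylinder for every $n$. By (8), two images $f^iJ$ and $f^{i+p}J$ intersect. Then $T=\bigcup_{q\ge0}f^{i+qp}J$ is an interval, and $F=f^{2p}$ maps it into itself as an increasing diffeomorphism onto its image.

Since $SF<0$, there is $x\in T$ with $Fx\ne x$. The open interval between $x$ and $Fx$ has pairwise disjoint $F$-iterates. Their lengths tend to zero, contradicting (8).

The interior endpoints of $n$-cylinders are simple zeros of iterates of $f$, so they persist under small perturbations. Thus $\ell_n$ is upper semicontinuous in $f$. It is nonincreasing in $n$, so $\ell_n\to0$ uniformly on $\mathcal K$.

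Now take cylinders $Z\supset Z'\supset Z''$ of depths $n$, $n+N$ and $n+2N$. As $f^nZ'$ lies in an $N$-cylinder, (5) gives $|Z'|\le CU_n(Z)\ell_N^\alpha$. By monotonicity and (4),
$$U_{n+2N}(Z'')\le\max\{\theta^NU_{n+N}(Z'),B|Z'|\}\le B\max\{\theta^N,C\ell_N^\alpha\}\,U_n(Z).$$
Fix $N$ so that the coefficient of $U_n(Z)$ is at most $1/2$ throughout $\mathcal K$. Iterating, and using $U_n\le2B$, proves the lemma. ∎

**Expansion.** By (5) and Lemma 5, $\psi_Z\le C\kappa^nH$ for each $n$-cylinder, and $\sum_Z\psi_Z\le CH$. Therefore
$$\int_I|Df^n|^{-q}=\sum_Z\int\psi_Z^{1+q}\le C_q\kappa^{qn}\int_IH^{1+q}.$$
The last integral is uniformly bounded when $(1+q)\beta<1$, that is, when $q<1/(s-1)$. This proves part 1. With $e^c=\kappa^{-1/2}$, Markov's inequality gives
$$|\{|Df^n|\le e^{cn}\}|\le C_q\kappa^{qn/2}.\tag{9}$$

**Recurrence.** Let $\delta\le Q^{-4}$. For $0<|y|\le\delta$, put
$$p=p(y)=\left\lfloor\frac{\log(1/|y|)}{4\log Q}\right\rfloor\ge1.$$
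Let $\sigma$ be the sign of $y$. For $y'$ between $0$ and $y$, induction on $l$ gives
$$|f^ly'-c_l^\sigma|\le K^l|y|\le K^lQ^{-2l}\le\tfrac12|c_l^\sigma|\qquad(1\le l\le2p).$$
Hence $y\in V_p$, the union of the two $p$-cylinders adjacent to $0$. The product bound in (2) also gives
$$\sum_{l=0}^{2p-1}\log\frac1{|f^ly|}\le C_2\,p.$$

Given $x$, let $j_1$ be its first visit to $[-\delta,\delta]$. Put $p_i=p(f^{j_i}x)$, and let $j_{i+1}$ be the first visit at or after time $j_i+2p_i$. Keep the indices with $j_i<n$. Then $S_n^\delta(x)\le C_2\sum_ip_i$.

We estimate the measure of the set of points with a prescribed sequence $(j_i,p_i)$. Let $G$ be a union of $n_0$-cylinders, let $j\ge n_0$, and put $G'=G\cap f^{-j}V_p$. Then $G'$ is a union of $(j+p)$-cylinders, and
$$|G'|\le\ell_pM_j(G)\le C\kappa^pU_{n_0}(G).$$
By (4),
$$U_{j+2p}(G')\le\max\{\theta^pU_{j+p}(G),B|G'|\}\le C_3\kappa^pU_{n_0}(G).$$
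By induction, $|\bigcap_if^{-j_i}V_{p_i}|\le B\prod_i(C_3\kappa^{p_i})$.

Put $\zeta=\log(1/\kappa)/(2C_2)$. Summing over all sequences yields
$$\int_Ie^{\zeta S_n^\delta}\le B\Big(1+C_3\sum_{p\ge p(\delta)}\kappa^{p/2}\Big)^n.$$
For small $\delta$, the right side is at most $Be^{\zeta\varepsilon n/2}$. Then $|\{S_n^\delta\ge\varepsilon n\}|\le Be^{-\zeta\varepsilon n/2}$. Summing this bound and (9) over all times $N\ge n$ proves part 2. ∎

## 4. Proof of Theorem B

The map $f$ need not be mixing, so we work with the operator $P=P_f=\frac12(\mathrm{Id}+L_f)$. Its powers are binomial averages of the powers of $L$.

### 4.1. The invariant density

**Lemma 6.** *Each $f\in\mathcal K$ has a unique acip $h_f\,dx$, and $P^n\psi\to h_f\int\psi$ in $L^1$ for every $\psi\in L^1(I)$. Moreover,*
$$[h_f]_\alpha\le C,\qquad\mu_f(-r,r)\le Cr,\tag{10}$$
$$h_f(x)\le C\Big(1+\sum_{k,\sigma}(D_k^\sigma)^{-\alpha}|x-c_k^\sigma|^{-\beta}\Big).\tag{11}$$

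*Proof.* Suppose $f^{-1}X=X$ modulo null sets and $|X|>0$. By (6), there is $\delta$ with $|\{\rho_n<\delta\}|\le|X|/2$ for all $n$. So some density point $x$ of $X$ has $\rho_n(x)\ge\delta$ for infinitely many $n$.

For these $n$, let $J_n$ be the $\delta/2$-neighbourhood of $f^nx$. Its pullback containing $x$ shrinks to $x$ by Lemma 5, so (K3) gives $|J_n\setminus X|\to0$. Thus $X$ has full measure in some open interval. By Lemma 5, an iterate of that interval contains $0$. Hence $X$ has full measure in a neighbourhood of $0$.

The complement of $X$ cannot also have this property, so it is null. Therefore every acip is ergodic, and its basin has full Lebesgue measure. In particular there is at most one acip.

For an interval $J$, (7) with $G=I$ bounds $[P^n1_J]_\alpha$ uniformly. By the Kolmogorov–Riesz theorem, $(P^n1_J)_n$ is precompact in $L^1$. Its limit points are $L$-invariant, because
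$$\|(\mathrm{Id}-L)P^n\|\le2\max_j2^{-n}\tbinom nj\to0.$$
This proves existence, and convergence for $\psi=1_J$. Convergence for general $\psi$ follows by density.

Finally, (10) and (11) hold uniformly for $L^n1$ in place of $h_f$, by Lemmas 1, 2 and 4. They pass to $h_f=\lim\frac12P^n1$. ∎

### 4.2. Uniform exponential convergence

Put $\gamma=\alpha/2$. For functions supported in $I$, we have
$$\|\psi\|_1\le[\psi]_\gamma\le\big(2\|\psi\|_1[\psi]_\alpha\big)^{1/2}.\tag{12}$$
The first inequality follows by taking $t=2$. The second follows from $\|\psi(\cdot+t)-\psi\|_1\le\min\{2\|\psi\|_1,t^\alpha[\psi]_\alpha\}$.

**Lemma 7.** *There is $\tau>0$ such that $\|P_f^n\psi\|_1\le Ce^{-\tau n}[\psi]_\gamma$ whenever $f\in\mathcal K$ and $\int\psi=0$.*

We need the following perturbation estimate first.

**Lemma 8.** *For $f,g\in\mathcal K$, we have $\|(L_f-L_g)h_g\|_1\le Cd(f,g)^\alpha$. Also, $f\mapsto L_f\psi$ is continuous for each $\psi\in L^1(I)$.*

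*Proof.* Let $\varepsilon=d(f,g)$. We may assume $\varepsilon<2/K$, so that corresponding branches have the same orientation. By (H1),
$$|1-f'/g'|\le\min\{K^2,K\varepsilon|x|^{1-s}\}\le K^2\varepsilon^\alpha|x|^{-\beta}.\tag{13}$$

Let $\psi\ge0$ be supported on one side of $0$. Suppose that $\xi=L_g\psi$ is convex on an interval $W$ and zero elsewhere. Using the branches on that side, put $\Phi=f\circ g^{-1}$. Then $|\Phi(y)-y|\le\varepsilon$ and $0<\Phi'\le K^2$, and $(L_f\psi)\circ\Phi=\xi/\Phi'$. Changing variables,
$$\|L_f\psi-\xi\circ\Phi^{-1}\|_1=\int|1-f'/g'|\,\psi.$$
Together with Lemma 3 and (13), this gives
$$\|(L_f-L_g)\psi\|_1\le2K^2\int_{\operatorname{dist}(y,\partial W)<\varepsilon}\xi+K^2\varepsilon^\alpha\int|x|^{-\beta}\psi.\tag{14}$$
Applied to indicators of intervals on one side of $0$, whose span is dense, this proves continuity.

Now apply (14) to $\psi=L_g^n1_Z$ for each $(n+1)$-cylinder $Z$ of $g$, and sum:
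$$\|(L_f-L_g)L_g^n1\|_1\le2K^2|\{\rho_{n+1}<\varepsilon\}|+K^2\varepsilon^\alpha\int|x|^{-\beta}L_g^n1.$$
Here $\rho_{n+1}$ refers to $g$. The first term is at most $C\varepsilon^\alpha$ by (6). The last integral is uniformly bounded, since $M_n(I)\le2B$ and $\beta<1$. Average binomially and let $n\to\infty$. ∎

*Proof of Lemma 7.* The set $\mathcal B=\{\psi\in L^1(I):\int\psi=0,\ [\psi]_\gamma\le1\}$ is compact in $L^1$. On $\mathcal K\times\mathcal B$, the functions $\|P_f^n\psi\|_1$ are continuous by Lemma 8, and decrease to zero by Lemma 6. By Dini's theorem, their suprema $m_n\le1$ tend to zero. We now obtain a rate.

Given an interval $J$, let $G$ be the union of the $\lfloor n/2\rfloor$-cylinders meeting it. Lemma 5 gives $|G|\le|J|+C\kappa^{n/2}$. By (4) and (7),
$$[L^n1_J]_\alpha\le C(|J|+\kappa^{n/2}).$$
Consequently
$$[P^n1_J]_\alpha\le C(|J|+\kappa_1^n),\qquad\kappa_1=(1+\sqrt\kappa)/2.\tag{15}$$
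Fix an integer $A$ with $\kappa_1^A\le1/2$.

Let $E_i$ be conditional expectation onto the partition of $I$ into $2^i$ intervals of length $l=2^{1-i}$. For $\psi\in\mathcal B$,
$$\|\psi-E_i\psi\|_1\le\frac1l\int_{-l}^l\|\psi(\cdot+t)-\psi\|_1\,dt\le2l^\gamma.$$
Thus $\psi=\sum_{i\ge1}\psi_i$, where $\psi_i=E_i\psi-E_{i-1}\psi$ has mean zero and $\|\psi_i\|_1\le C2^{-\gamma i}$.

By (15) and (12), both $[P^n\psi_i]_\alpha$ and $[P^n\psi_i]_\gamma$ are at most $C\|\psi_i\|_1$ for $n\ge Ai$. Hence $\|P^{Ai+N}\psi_i\|_1\le Cm_N\|\psi_i\|_1$ for every $N$. Applying (12) again,
$$[P^{Ai+N}\psi_i]_\gamma\le C\sqrt{m_N}\,2^{-\gamma i}.$$
It follows that, with $C_4$ independent of $N$,
$$m_n\le C_4\sqrt{m_N}\sum_{i:\,Ai+N\le n}2^{-\gamma i}m_{n-Ai-N}+C_4\sum_{i:\,Ai+N>n}2^{-\gamma i}.$$
Choose $N$ with $C_4\sqrt{m_N}\sum_i2^{-\gamma i/2}\le\frac14$. Then choose $\tau>0$ with $e^{\tau N}\le2$ and $e^{\tau A}\le2^{\gamma/2}$. We obtain
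$$e^{\tau n}m_n\le\tfrac12\max_{j<n}e^{\tau j}m_j+C.$$
So $e^{\tau n}m_n$ is bounded. ∎

### 4.3. Conclusion

Let $\varepsilon=d(f,g)$, which we may assume small. By Lemma 8, $\|h_g-P_fh_g\|_1\le C\varepsilon^\alpha$. Since $P_f$ is an $L^1$ contraction fixing $h_f$, Lemma 7 with (10) and (12) gives
$$\|h_g-h_f\|_1\le\|h_g-P_f^nh_g\|_1+\|P_f^n(h_g-h_f)\|_1\le Cn\varepsilon^\alpha+Ce^{-\tau n}.$$
Taking $n=\lceil\tau^{-1}\log(1/\varepsilon)\rceil$ proves the density estimate.

The partition into the two branches is generating, by Lemma 5. Rokhlin's formula therefore identifies the entropy with $\int\log|f'|\,d\mu_f$. The difference of the two entropies is
$$\int\log|f'|\,(h_f-h_g)\,dx+\int\log(f'/g')\,d\mu_g.$$
The second integral is $O(\varepsilon^\alpha)$, by (10), (13) and $f'/g'\ge K^{-2}$. In the first, the region $|x|\ge\varepsilon$ contributes $O(\omega(\varepsilon)\log(1/\varepsilon))$. The region $|x|<\varepsilon$ contributes $O(\varepsilon\log(1/\varepsilon))$, by (10). This proves Theorem B. ∎

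## 5. Proof of Theorem C

The argument for (2) shows that every orbit in (H3) satisfies $|f^nv|\ge Q^{-n-1}$. So (H3) passes to limits, and $\Omega$ is compact. Since $d(f_a,f_b)\le2K|a-b|$, Theorem B with $\mathcal K=\{f_a:a\in\Omega\}$ gives the upper bound.

For the lower bound, we find about $\log(1/t)$ disjoint intervals, each contributing about $t^\alpha$, where $t=|a-b|$.

### 5.1. Mass near the critical point

**Lemma 9.** *For $f\in\mathcal K$ there are $c_0,r_0>0$ such that $h_g\ge c_0$ almost everywhere on $(-r_0,r_0)$, for all $g\in\mathcal K$ near $f$.*

*Proof.* By (6), choose $\delta$ so that $|\{\rho_n\ge\delta\}|\ge1$ for all $n$ and all $g\in\mathcal K$. Partition $I$ into a fixed number $\nu$ of intervals of length at most $\delta/2$.

For each $g$ and $n$, one of these intervals $J$ satisfies $|\{\rho_n\ge\delta\}\cap g^{-n}J|\ge1/\nu$. Apply (K3) to every cylinder meeting this set, and sum. This gives $L_g^n1\ge1/(9\nu|J|)$ on $J$.

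By Lemma 5, the interior of each $J$ contains a preimage of $0$ under some iterate of $f$. So there are $j_*$ and $r_0$ with the following property. For all $g$ near $f$ and each $J$, some $g^j$ with $j\le j_*$ maps a subinterval of $J$ diffeomorphically onto $(-r_0,r_0)$.

Since $|Dg^j|\le K^j$, the sum $\sum_{j=0}^{j_*}L_g^{n+j}1$ has a positive lower bound on $(-r_0,r_0)$, independent of $n$ and $g$. Its binomial averages in $n$ converge to $2(j_*+1)h_g$. ∎

### 5.2. Motion and separation of the critical orbits

**Lemma 10.** *If $a,b\in\Omega$ and $t=|a-b|\le Q^{-4k}$, then $|c_k^\sigma(b)-c_k^\sigma(a)|\le(2K)^kt$ and*
$$c_k^\sigma(b)-c_k^\sigma(a)=(b-a)\,Df_a^{k-1}(c_1^\sigma(a))\,\big(\mathcal J^\sigma(a)+O(\lambda^{-k})\big).$$

*Proof.* Put $e_j=c_j(b)-c_j(a)$ and $v_j=(\partial_af_a)(c_j(a))$. The one-sided limit $v_0$ exists because $|\partial_a\partial_xf|\le K$. We have $|e_1|\le Kt$ and $e_1=v_0(b-a)+O(t^2)$.

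Inductively, $|e_j|\le(2K)^jt\le Q^{-j}/2$ for $j\le k$. Indeed, this bound and (2) keep the segment from $c_j(a)$ to $c_j(b)$ at distance at least $Q^{-j}/2$ from $0$, so $|e_{j+1}|\le K|e_j|+Kt$.

Taylor's formula now gives
$$e_{j+1}=f_a'(c_j(a))\,e_j+v_j(b-a)+O(Q^{3j}t^2).$$
Divide by $Df_a^j(c_1)$, whose modulus is at least $1/K$, and sum over $j<k$. The accumulated error is $O(Q^{3k}t^2)=O(\lambda^{-k}t)$. The omitted tail of the series for $\mathcal J^\sigma$ is $O(\lambda^{-k})$. ∎

A *label* is a pair $(k,\sigma)$, and $k$ is its *index*. In case (U), we identify $(k,+)$ with $(k,-)$. Fix an integer $R$ with $\lambda^R\ge K^6$, and put $\Theta=6(R+2)$.

**Lemma 11.** *For almost every transversal $a\in\Omega$ and all large $N$, the points $c_k^\sigma(a)$ with distinct labels of index at most $N$ are at least $Q^{-\Theta N}$ apart.*

*Proof.* It suffices to treat the set $\Omega'$ of transversal parameters with $|\mathcal J^\pm|\ge\varepsilon$, for fixed $\varepsilon>0$. Put $N'=(R+2)N$. Call a pair of labels $(j,\sigma),(k,\sigma')$ with $j\le k$ *good at $a$* if

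* we are in case (L) and $\sigma\ne\sigma'$; or
* the labels belong to the same orbit and $D_k(a)\ge\sqrt\lambda\,D_j(a)$.

Suppose separation fails at $a$ for a pair with $j\le k\le N$. We claim that shifting both indices by some $i\in[N,(R+1)N]$ gives a good pair. For different orbits, take $i=N$.

For the same orbit, put $p=k-j\ge1$ and $q=\lceil RN/p\rceil$. If none of the shifts $i=N+lp$ with $0\le l<q$ works, then
$$K^{-1}\lambda^{qp}\le D_{j+N+qp}<\lambda^{q/2}K^{2N}.$$
This implies $\lambda^{qp/2}<K^{3N}$, contrary to the choice of $R$. The claim follows.

During the shift, the distance between the two points stays at most $K^{N'}Q^{-6N'}\le Q^{-5N'}$. This holds by induction, since (2) keeps points this close on the same side of $0$.

Now fix a pair of labels with indices in $[N,N']$, and let $\Delta(a)$ be the difference of the corresponding points. Let $X$ be the set of $a\in\Omega'$ at which the pair is good and $|\Delta(a)|\le Q^{-5N'}$. For large $N$, Lemma 10 gives
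$$|\Delta(a)-\Delta(b)|\ge c_\varepsilon|a-b|\qquad(a,b\in X,\ |a-b|\le Q^{-4N'}).$$
Indeed, for different orbits the two displacements have opposite signs. For the same orbit, the ratio of their moduli is at least $\sqrt\lambda-o(1)$. In both cases each displacement has modulus at least $\varepsilon|a-b|/(2K)$.

So $X$ meets each interval of length $Q^{-4N'}$ in a set of diameter at most $C_\varepsilon Q^{-5N'}$. Thus $|X|\le C_{\varepsilon,\Lambda}Q^{-N'}$. There are at most $4(N')^2$ pairs of labels, and the Borel–Cantelli lemma finishes the proof. ∎

### 5.3. The lower bound

Fix $a$ as in Lemma 11. From now on constants may depend on $a$. Write $c_k=c_k^+(a)$ and $D_k=D_k^+(a)$.

Let $b\in\Omega$ with $t=|a-b|>0$ small. Let $N$ be the largest integer with
$$Q^{(\Theta R+4)N}\le t^{-\beta}.\tag{16}$$
Then $N$ is comparable to $\log(1/t)$. For a constant $\eta\in(0,1)$ to be chosen, set
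$$I_k=f_b^k\big((0,(\eta t)^\alpha)\big),\qquad1\le k\le N.$$
Invariance of $\mu_b$ and Lemma 9 give
$$\mu_b(I_k)\ge c_0\eta^\alpha t^\alpha.\tag{17}$$

*Size of $I_k$.* By induction and Lemma 10, $I_j$ is an interval with endpoint $c_j^+(b)$ and length at most $K^jt$. It lies within $Q^jt\le Q^{-j}/2$ of $c_j$, so it avoids $0$.

For $x\in I_j$, we have $|f_b'(x)-f_a'(c_j)|\le CQ^{2j}t$, while $|f_a'(c_j)|=D_{j+1}/D_j\ge K^{-j}$. Hence
$$|f_b'(x)|\le(1+CQ^{3j}t)\,|f_a'(c_j)|.$$
Since $|I_1|\le K\eta t$ and $t\le Q^{-4N}$, it follows that
$$|I_k|\le C\eta D_kt.\tag{18}$$

*Position of $I_k$.* Restrict to $N/2\le k\le N$. By Lemma 10 and (18), for small $\eta$ and $t$,
$$\operatorname{dist}(I_k,c_k)\ge\tfrac14|\mathcal J^+(a)|\,D_kt.$$
Apply Lemma 11 with $RN$ in place of $N$, noting that $Q^Nt=o(Q^{-\Theta RN})$. It shows that the $I_k$ are pairwise disjoint. It also shows that $I_k$ is at distance at least $\frac12Q^{-\Theta RN}$ from each $c_j^\sigma(a)$ with $j\le RN$ and label different from $(k,+)$.

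*The $\mu_a$-measure of $I_k$.* Integrate (11) over $I_k$, in three parts.

* The label $(k,+)$ contributes at most $CD_k^{-\alpha}(D_kt)^{-\beta}\,\eta D_kt=C\eta t^\alpha$.
* The constant term and the other labels of index at most $RN$ contribute at most $CQ^{\Theta RN}K^Nt$. This is $o(t^\alpha)$ by (16).
* The labels of index greater than $RN$ contribute at most $C\lambda^{-\alpha RN}|I_k|^\alpha\le C(\lambda^{-RN}K^Nt)^\alpha$. This is $o(t^\alpha)$ by the choice of $R$.

Thus $\mu_a(I_k)\le(C\eta+o(1))t^\alpha$, uniformly in $k$, with $C$ independent of $\eta$. Since $\alpha<1$, we can fix $\eta$ with $C\eta\le c_0\eta^\alpha/4$. By (17), for all small $t$,
$$\|h_a-h_b\|_1\ge\sum_{N/2\le k\le N}\big(\mu_b(I_k)-\mu_a(I_k)\big)\ge\tfrac14c_0\eta^\alpha Nt^\alpha\ge c_a\,\omega(t).$$
This proves Theorem C. ∎

## 6. Applications

**Rovella maps.** A Rovella family is continuous in $a$, has increasing branches with $f_a(0\pm)=\mp1$, and satisfies (H1) and (H2); see [AK, (A1)–(A5)]. As in [AS], the order $s$ is fixed. Condition C2 of [AS] gives (H3) on $E$. Hence Theorems A and B hold on $E$. They also hold on the set of all parameters in a compact interval that satisfy (H3), for any fixed $K$ and $\lambda$.

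Suppose in addition that the family is smooth in the sense of Section 1. Assume, as in [AK], that $a\ge0$, that $f_0(\pm1)=\pm1$, and that $\partial_af_a(\pm1)\ne0$ at $a=0$. Then
$$\mathcal J^\pm(0)=\frac{\partial_af_a(\mp1)|_{a=0}}{f_0'(\mp1)-1}.$$
These two numbers have opposite signs, because $f_a$ takes values in $I$. The series defining $\mathcal J^\pm$ converge uniformly on $\Omega$, so every $a\in\Omega$ near $0$ is transversal. Therefore, for almost every $a\in E$ near $0$,
$$\|h_a-h_b\|_1\asymp|a-b|^{1/s}\log\frac1{|a-b|}\qquad\text{as }b\to a\text{ in }E.$$

**The logistic family.** Write it as $f_a(x)=a(1-x^2)-1$ with $1\le a\le2$. This is a smooth family with $s=2$, and both endpoints map to the repelling fixed point $-1$. The change of variable $y=-ax$ conjugates $f_a$ to $y\mapsto y^2+a-a^2$. Since $\mathcal J^+=\lim_k\partial_ac_k/Df_a^{k-1}(c_1)$, this gives
$$\mathcal J^+(a)=\Big(2-\frac1a\Big)\sum_{j\ge0}\frac1{Df_a^j(c_1)}.$$
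Levin [Le] proved that, for a quadratic polynomial, this sum is nonzero whenever it converges absolutely. So every Collet–Eckmann parameter is transversal.

The Collet–Eckmann parameters form a countable union of sets $\Omega$. Hence almost every such parameter $a$ is a density point of a set $\Omega$ on which
$$\|h_a-h_b\|_1\asymp|a-b|^{1/2}\log\frac1{|a-b|}\qquad\text{as }b\to a.$$
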